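\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}

\title[Interpolation sets of accretive operators]{Interpolation sets of accretive operators: optimal estimates and the $q$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

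\begin{document}

\begin{abstract}
The interpolation sets of an $m$-accretive operator can be described by its resolvent or by its semigroup. We find the optimal constant in the estimate which links the two descriptions. We show that they agree for every rearrangement invariant Banach function space, with no assumption on the Hardy operator, but not for every Banach function space. For the Dirichlet-$q$-Laplace operator, $1<q<\infty$, we identify the interpolation sets of order $\theta\in(\frac12,1)$. The set of order $\theta$ and exponent $2$ consists of the functions of finite energy for which $|\nabla u|^{\theta(q-2)}\nabla u\in H^{2\theta-1}$.
\end{abstract}

\maketitle

\section{Introduction}

For a linear $C_0$-semigroup, real interpolation between the underlying space and the domain of the generator singles out the initial values whose orbits have a given regularity in time. For the heat semigroup one obtains Besov spaces. The nonlinear version of this theory goes back to D.~Br\'ezis \cite{DB} in Hilbert spaces and to Dufetel \cite{Du} in Banach spaces. Chill, Sharma \& Srivastava \cite{CSS} made it part of an interpolation theory of functions, with general Banach function spaces as parameters.

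Let $A$ be an $m$-accretive operator of type $\omega\ge0$ on a Banach space $X$, with resolvent $J_t=(I+tA)^{-1}$, and let $S$ be the semigroup generated by $-A$. Put $|Av|=\inf\{\|f\| : f\in Av\}$. For a Banach function space $\E$ over $(0,\infty)$ and $\tau\in(0,\infty]$ one defines
\[
K(x,t):=\inf_{v\in\dom A}\bigl(\|x-v\|+t|Av|\bigr),\qquad
\cN^\tau_\E(x):=\Bigl\|t\mapsto\frac{K(x,t)}t\chi_{(0,\tau)}(t)\Bigr\|_\E .
\]
The \emph{interpolation set} is $\dom\cN_\E^\tau=\{x:\cN^\tau_\E(x)<\infty\}$. The central result of \cite{CSS} (Theorem 4.1 there, with Corollaries 4.2 and 4.3) says that $K(x,t)$ may be replaced by $\|x-J_tx\|$ or by $\|x-S(t)x\|$ if the Hardy operator is bounded on $\E$. The passage to the semigroup rests on the inequality
\begin{equation}\label{eq.old}
\|x-J_tx\|\le \frac{3-t\omega+e^{t\omega}}{1-t\omega}\;\frac1t\int_0^t\|x-S(s)x\|\ud s .
\end{equation}
For $\omega=0$, where the constant is $4$, it goes back to H.~Brezis \cite{HB75}.

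In this article we first determine the best constant in \eqref{eq.old}, for every $\omega\ge0$ and also when the resolvent and the semigroup are taken at different times (Theorem \ref{thm.main}). For $\omega=0$ it is $4/(1+e^{-2})$. We further show that $\|x-S(s)x\|$ can be much smaller than $K(x,t)$ only for a small proportion of the times $s<t$. This allows us to replace the hypothesis on the Hardy operator by a weaker one, which all rearrangement invariant spaces satisfy with the same constants. A unitary group shows that some hypothesis on $\E$ has to remain.

We then ask what the interpolation sets are in the model case of the Dirichlet-$q$-Laplace operator on $L^2(\Omega)$. For $\E_{\theta,p}=L^p(0,\infty;t^{p(1-\theta)-1}\ud t)$ they are identified in \cite[Corollary 6.2]{CSS} when $\theta<\frac12$ and $q\ge2$. The domain of the operator, which corresponds to $\theta=1$, was determined by Cianchi \& Maz'ya \cite{CM}. We treat the range $\frac12<\theta<1$, for all $p\in[1,\infty]$ and $q\in(1,\infty)$. The key is Theorem \ref{thm.q}: the energy dissipated up to time $t$ is equivalent to a modulus of continuity of the gradient of the initial value, measured at each point $x$ on the scale $(t|\nabla u_0(x)|^{q-2})^{1/2}$. For $p=2$ it follows that the solution of $\partial_tu=\Delta_qu$, $u(0)=u_0$, satisfies
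\[
\int_0^\infty t^{1-2\theta}\|\partial_tu\|_{L^2(\Omega)}^2\ud t\approx
\bigl[\,|\nabla u_0|^{\theta(q-2)}\nabla u_0\,\bigr]^2_{H^{2\theta-1}(\Omega)} .
\]
For $q=2$ this is the classical description of the domains of the fractional powers of the Dirichlet Laplacian. We also obtain a formula for the $K$-function which applies to every $\E$. It still contains an infimum, so that our description is less explicit in the borderline case $\theta=\frac12$, $p\ne2$.

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$.

\section{Banach function spaces}

By a \emph{Banach function space} we mean a Banach space $\E$ of measurable functions on $(0,\infty)$ with the following properties. If $|g|\le|f|$ and $f\in\E$, then $g\in \E$ and $\|g\|_\E\le\|f\|_\E$. For finite $\tau$, the function $\chi_{(0,\tau)}$ belongs to $\E$ and the elements of $\E$ are integrable on $(0,\tau)$. We put $\|f\|_\E=\infty$ if $f\notin\E$. This class contains the spaces used in \cite{CSS} and the spaces $\E_{\theta,p}$, $0<\theta<1$, $1\le p\le\infty$, with norm $\|t^{1-\theta}f(t)\|_{L^p(\mathrm{d}t/t)}$. The Hardy operator and the dilations are
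\[
Pf(t)=\frac1t\int_0^tf(s)\ud s,\qquad D_cf(t)=f(ct).
\]

We call $\E$ \emph{stable under thinning} if there are $\delta\in(0,1)$ and $M\ge1$ such that
\[
\|f\|_\E\le M\|f\chi_G\|_\E
\]
whenever $f\ge0$ is decreasing and $G$ is a measurable set with $|(0,t)\setminus G|\le\delta t$ for all $t>0$.

\begin{lemma}\label{lem.thin}
A Banach function space $\E$ is stable under thinning, with $\delta=\frac12$, in each of the following cases:
\begin{enumerate}
\item[(a)] $P$ is bounded on $\E$; then one may take $M=2\|P\|$.
\item[(b)] $\E$ is rearrangement invariant; then one may take $M=2$.
\item[(c)] $\E=L^p(0,\infty;w(t)\ud t)$ with $p<\infty$ and a Muckenhoupt $A_\infty$-weight $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), use $P(f\chi_G)\ge f/2$. For the other cases, note that every level set $\{f>\alpha\}$ is an interval starting at $0$, of which $G$ occupies at least one half. Hence the decreasing rearrangement of $f\chi_G$ dominates $D_2f$ almost everywhere. This gives (b), because $\|D_{1/2}\|\le2$ on rearrangement invariant spaces \cite[Chapter 3, Section 5]{BS}. For an $A_\infty$-weight the same observation gives $w(\{f>\alpha\})\lesssim w(G\cap\{f>\alpha\})$, and (c) follows by integration in $\alpha$.
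\end{proof}

Cases (b) and (c) include many spaces on which $P$ is unbounded, such as $L^1$, $L\log L$, and $L^p$ with the limiting weight $t^{p-1}(1+|\log t|)^\beta$, $\beta>p-1$.

\section{Resolvents and semigroups of $m$-accretive operators}

An operator $A\subseteq X\times X$ is \emph{$m$-accretive of type $\omega$} if, for all $\lambda>0$ with $\lambda\omega<1$, the resolvent $J_\lambda$ is single-valued, everywhere defined and Lipschitz continuous with constant $(1-\lambda\omega)^{-1}$. The operators $S(t)$ on $\overline{\dom A}$ then have Lipschitz constant $e^{\omega t}$. The orbits are integral solutions (see \cite[Chapter 4]{Ba}), and therefore, for $(v,f)\in A$ and $\lambda>0$,
\begin{equation}\label{eq.int}
\|v-S(t)x\|-\|v-x\|\le\int_0^t\Bigl(\frac{\|v+\lambda f-S(s)x\|}{\lambda}-\Bigl(\frac1\lambda-\omega\Bigr)\|v-S(s)x\|\Bigr)\ud s .
\end{equation}
The function $K(x,t)$ is increasing in $t$, and $K(x,t)/t$ is decreasing. By \cite[Theorem 4.1 (a), (c)]{CSS}, for $x\in\overline{\dom A}$ and $t\omega<1$,
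\begin{equation}\label{eq.css}
\begin{gathered}
\tfrac12K(x,t)\le\|x-J_tx\|\le\frac{2-t\omega}{1-t\omega}K(x,t),\\
\|x-S(t)x\|\le(1+e^{\omega t})K(x,t).
\end{gathered}
\end{equation}
For $\kappa\in[0,1)$ put
\[
C(\kappa):=\frac{(2-\kappa)^2}{(1-\kappa)(1-\kappa+e^{\kappa-2})}
=\Bigl((1-\kappa)\int_0^1 s\,e^{-(2-\kappa)(1-s)}\ud s\Bigr)^{-1}.
\]
The second expression shows that $C$ is increasing.

\begin{theorem}\label{thm.main}
Let $A$ be $m$-accretive of type $\omega\ge0$ on a Banach space $X$, let $x\in\overline{\dom A}$ and $t>0$.
\begin{enumerate}
\item[(a)] Let $\lambda>0$, $\lambda\omega<1$, $a=\frac1\lambda-\omega$ and $b=\frac2\lambda-\omega$. Then
\begin{equation}\label{eq.sharp}
\|x-J_\lambda x\|\le\frac{b^2}{a\,(bt-1+e^{-bt})}\int_0^t\|x-S(s)x\|\ud s .
\end{equation}
In particular, \eqref{eq.old} holds with the constant $C(t\omega)$.
\item[(b)] For every choice of $\omega$, $\lambda$ and $t$, the constant in \eqref{eq.sharp} is the best possible, already among Lipschitz continuous operators on $\ell^\infty$.
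\item[(c)] If $t\omega<1$ and $\varepsilon>0$, then
\[
\bigl|\{s\in(0,t):\|x-S(s)x\|<\varepsilon K(x,t)\}\bigr|\le8e^{\omega t}C(t\omega)\,\varepsilon t .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\phi(s)=\|x-S(s)x\|$ and $\Phi(t)=\int_0^t\phi(s)\ud s$.

(a) Let $r=\|x-J_\lambda x\|$. As in \cite{CSS}, we use \eqref{eq.int} with $v=J_\lambda x$ and $f=(x-v)/\lambda$, and insert $\|v-S(s)x\|\ge r-\phi(s)$ on both sides. The result is
\[
\Phi'(t)+b\,\Phi(t)\ge art\qquad(t\ge0).
\]
We integrate this differential inequality and find
\[
\Phi(t)\ge ar\int_0^tse^{-b(t-s)}\ud s=ar\,\frac{bt-1+e^{-bt}}{b^2}.
\]

(b) Let $0<h<\lambda$, and put
\[
L=1+h\omega,\qquad\vartheta=\frac{\lambda}{\lambda+h},\qquad
\gamma=L(2\vartheta-1)=1-h\,\frac{2-\lambda\omega+h\omega}{\lambda+h}\in(0,1).
\]
Define $c_0=0$ and $c_{k+1}=1-L\vartheta+\gamma c_k$, that is,
\[
c_k=\frac{1-\lambda\omega}{2-\lambda\omega+h\omega}\,(1-\gamma^k).
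\]
This sequence is strictly increasing, subadditive and bounded by $\frac12$. Thus $c_{|k-l|}$ is a metric on $\mathbb N_0$. We use its Kuratowski embedding into the real space $X=\ell^\infty(\mathbb N_0)$, together with two further points:
\[
u_k(i)=c_{|k-i|}-c_i,\qquad w(i)=1-2c_i,\qquad v=\vartheta w .
\]
Then $u_0=0$, $\|u_k-u_l\|=c_{|k-l|}$ and $\|v\|=\vartheta>\frac12\geq\|u_k\|$. Set $Tu_k=u_{k+1}$ and $Tv=w$. The map $T$ preserves the distances between the $u_k$. Since
\[
0\le w(i)-u_{k}(i)=1-c_i-c_{|k-i|}\le1-c_k
\]
for all $i$ and $k$, we also have
\[
\|Tv-Tu_k\|\le1-c_{k+1}=L\bigl(\vartheta(1-2c_k)+c_k\bigr)=L\bigl(v(k)-u_k(k)\bigr)\le L\|v-u_k\|.
\]
By McShane's theorem, applied in each coordinate, $T$ extends to an $L$-Lipschitz map $X\to X$. The operator $A=(I-T)/h$ is $m$-accretive of type $(L-1)/h=\omega$ by the contraction principle. Moreover $v+\lambda Av=0$, so that $J_\lambda0=v$.

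The Chernoff type estimate \cite[Th\'eor\`eme 1.7]{HB73}, which holds for every $L$-Lipschitz map $T$ on a Banach space with $L\ge1$, states that
\[
\|S(s)x-T^kx\|\le L^ke^{(L-1)s/h}\bigl((k-Ls/h)^2+Ls/h\bigr)^{1/2}\|x-Tx\|.
\]
Take $x=0$ and $k=\lfloor s/h\rfloor$. As $\|T0\|=c_1=O(h)$, the right hand side is $O(\sqrt h)$, uniformly for $s\in[0,t]$. Hence, as $h\to0$,
\[
\|S(s)0\|=c_{\lfloor s/h\rfloor}+O(\sqrt h)\to\frac ab(1-e^{-bs})
\]
uniformly on $[0,t]$, while $\|J_\lambda0\|=\vartheta\to1$. Both sides of \eqref{eq.sharp} therefore tend to $1$.

(c) We may assume that $\eta:=\varepsilon K(x,t)>0$. Let $m=\max_{[0,t]}\phi$. By \eqref{eq.css} and (a), $K(x,t)\le2C(t\omega)m$. Let $Z$ be the set in question and $d=e^{\omega t}\eta$. For $s\in[0,t]$ and $z\in Z$,
\[
|\phi(s+z)-\phi(s)|\le\|S(s)S(z)x-S(s)x\|<d .
\]
Since $\phi$ is continuous and $\phi(0)=0$, there are $s_k\in[0,t]$ with $\phi(s_k)=2kd$ for $0\le k\le\lfloor m/(2d)\rfloor$. The sets $s_k+Z$ are then pairwise disjoint subsets of $(0,2t)$, and there are at least $m/(2d)$ of them. Thus $|Z|\le4td/m\le8e^{\omega t}C(t\omega)\varepsilon t$.
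\end{proof}

\begin{remark}
The three constants in \eqref{eq.css} are already optimal. For the first one take $A=I/t$ on $\R$, and for the last one take $A=i\pi/t-\omega$ on $\mathbb C$. For the second one take $A=-\frac{\mathrm d}{\mathrm d\xi}-\omega$ on $BUC(\R)$, and let $\|x\|=x(0)=1$ and $x=-1$ outside $(-\varepsilon,\varepsilon)$. Then $K(x,t)\le1$, and $(J_tx)(0)\to-(1-t\omega)^{-1}$ as $\varepsilon\to0$.
\end{remark}

\begin{corollary}\label{cor.main}
Let $A$ be $m$-accretive of type $\omega\ge0$, and let $\E$ be stable under thinning with constants $\delta$ and $M$. Let $\tau\omega<1$, where $\tau=\infty$ is allowed if $\omega=0$. Then, for every $x\in\overline{\dom A}$,
\[
\frac{\delta\,\cN^\tau_\E(x)}{8Me^{\omega\tau}C(\tau\omega)}\le
\Bigl\|t\mapsto\frac{\|x-S(t)x\|}t\chi_{(0,\tau)}(t)\Bigr\|_\E\le(1+e^{\omega\tau})\,\cN^\tau_\E(x).
\]
In particular, this holds for every rearrangement invariant space $\E$, with constants which do not depend on $\E$.
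\end{corollary}

\begin{proof}
The second inequality follows from \eqref{eq.css}. For the first one, put $\varepsilon=\delta/(8e^{\omega\tau}C(\tau\omega))$ and
\[
G=\{s\in(0,\tau):\|x-S(s)x\|\ge\varepsilon K(x,s)\}\cup[\tau,\infty).
\]
Since $K(x,\cdot)$ is increasing, Theorem \ref{thm.main} (c) gives $|(0,t)\setminus G|\le\delta t$ for $t\le\tau$, and hence for all $t$. Now apply the hypothesis on $\E$ to the decreasing function $t\mapsto t^{-1}K(x,t)\chi_{(0,\tau)}(t)$.
\end{proof}

By Lemma \ref{lem.thin} (a), this contains the equivalence in \cite[Corollary 4.2 (c)]{CSS}. We do not claim that stability under thinning is necessary, but it cannot simply be omitted.

\begin{example}
On the complex space $\ell^2$ let $(Av)_k=2\pi i\,k!\,v_k$ for $k\ge1$, and let $x_k=(k!)^{-1/2}$. Then
\[
\|x-S(t)x\|^2\le\sum_k\min\{4/k!,\,4\pi^2t^2k!\}\lesssim t .
\]
At $t_k=1/k!$, $k\ge2$, only the first $k-1$ coordinates of $x-S(t_k)x$ are nonzero, so that $\|x-S(t_k)x\|^2\le8\pi^2t_k^2(k-1)!$. The $k$-th coordinate alone shows that $K(x,t_k)\ge x_k$. Hence there are intervals $I_k=(s_k,t_k)$ on which
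\[
\frac{\|x-S(t)x\|}t\le9\sqrt{(k-1)!}\qquad\text{and}\qquad\frac{K(x,t)}t\ge\sqrt{k!}\,.
\]
The norm $\|f\|_{L^1}+\sup_k\|f\|_{L^\infty(I_k)}/\sqrt{(k-1)!}$ defines a Banach function space $\E$ with $L^1\cap L^\infty\subseteq\E\subseteq L^1$. For every finite $\tau$ the middle term in Corollary \ref{cor.main} is finite, whereas $\cN_\E^\tau(x)=\infty$.
\end{example}

\begin{remark}
In \cite[Corollary 4.2 (b)]{CSS}, the quotient $\|x-J_tx\|/t$ is also estimated in $\E$ by the derivative of the variation of $t\mapsto J_tx$. Here the Hardy operator cannot be avoided. Let $f\geq0$ be decreasing and integrable near $0$, and let $A$ be a maximal monotone extension of the monotone set $\{(-tPf(t),Pf(t)):t>0\}\subseteq\R\times\R$. Then $J_t0=-\int_0^tf$, and the two functions in question are $Pf$ and $f$. Since $|Pg|\le Pg^*$, where $g^*$ is the decreasing rearrangement of $g$, that estimate holds in a rearrangement invariant space, with a constant independent of $A$, only if $P$ is bounded on the restriction of the space to $(0,\tau)$.
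\end{remark}

\section{Subgradients}

Let $H$ be a Hilbert space, let $\cE:H\to[0,\infty]$ be proper, convex and lower semicontinuous, and let $A=\partial\cE$. The Moreau--Yosida approximation is
\[
\cE_t(x)=\min_{v\in H}\Bigl(\cE(v)+\frac{\|x-v\|^2}{2t}\Bigr),
\]
and the minimum is attained at $J_tx$. Theorem 6.1 in \cite{CSS} concerns spaces on which $\|D_2\|<1/\sqrt2$, such as $\E_{\theta,p}$ with $\theta<\frac12$. We need the opposite case $\|D_{1/2}\|<\sqrt2$. On $\E_{\theta,p}$ one has $\|D_{1/2}\|=2^{1-\theta}$, so that this means $\theta>\frac12$. The following lemma collects classical arguments; for descriptions of interpolation classes in terms of the energy, compare \cite{DB}.

\begin{lemma}\label{lem.sub}
Let $x\in\overline{\dom\cE}$ and $u(t)=S(t)x$. Then, with absolute constants and with the value $\infty$ allowed,
\begin{equation}\label{eq.diss}
\int_0^t\frac{K(x,s)^2}{s^2}\ud s\approx\cE(x)-\cE_t(x)\approx\cE(x)-\cE(u(t))=\int_0^t\|\dot u(s)\|^2\ud s .
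\end{equation}
If $\|D_{1/2}\|<\sqrt2$ on $\E$, then, for $\tau\in(0,\infty]$ and with constants depending only on $\E$,
\begin{equation}\label{eq.upper}
\cN^\tau_\E(x)\approx\bigl\|\,\|\dot u\|\chi_{(0,\tau)}\bigr\|_\E\approx
\Bigl\|t\mapsto\Bigl(\frac{\cE(x)-\cE_t(x)}t\Bigr)^{1/2}\chi_{(0,\tau)}(t)\Bigr\|_\E .
\end{equation}
\end{lemma}

\begin{proof}
For $s<s'$, comparison of the two minimum problems shows that $\cE_s(x)-\cE_{s'}(x)$ lies between $(\frac1{2s}-\frac1{2s'})\|x-J_sx\|^2$ and $(\frac1{2s}-\frac1{2s'})\|x-J_{s'}x\|^2$. Since $J_sx$ is continuous in $s$ and $\cE_s(x)\to\cE(x)$ as $s\to0$,
\[
\cE(x)-\cE_t(x)=\frac12\int_0^t\frac{\|x-J_sx\|^2}{s^2}\ud s .
\]
With \eqref{eq.css}, this gives the first equivalence in \eqref{eq.diss}. The equality in \eqref{eq.diss} and the fact that $\|\dot u\|$ is decreasing can be found in \cite[Chapitre III]{HB73}. Integrating $\frac12\frac{\mathrm d}{\mathrm ds}\|u(s)-v\|^2\le\cE(v)-\cE(u(s))$ gives the first inequality in
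\[
\cE(u(t))\le\cE_t(x)\le\cE(u(t))+\frac{\|x-u(t)\|^2}{2t}\le\cE(u(t))+\frac12\int_0^t\|\dot u\|^2\ud s ,
\]
and this chain proves the second equivalence. Finally, every decreasing $f\ge0$ satisfies
\[
f(t)\le\Bigl(\frac1t\int_0^tf(s)^2\ud s\Bigr)^{1/2}\le\sum_{j\ge1}2^{-j/2}f(2^{-j}t).
\]
After multiplication by $\chi_{(0,\tau)}$, the right hand side is at most $\sum_{j\ge1}2^{-j/2}D_{1/2}^j(f\chi_{(0,\tau)})$, whose norm is $\lesssim\|f\chi_{(0,\tau)}\|_\E$. The choices $f(t)=K(x,t)/t$ and $f=\|\dot u\|$ yield \eqref{eq.upper}.
\end{proof}

\section{An intrinsic modulus of continuity}

From now on $q\in(1,\infty)$, $q'=q/(q-1)$, and $\Omega\subseteq\R^n$, $n\ge2$, is a bounded Lipschitz domain. Constants may depend on $q$ and $\Omega$, but not on $t$ or on the functions involved. For $x\in\Omega$ and $r>0$ let $\Omega(x,r)=\Omega\cap B(x,r)$, so that
\begin{equation}\label{eq.vol}
|\Omega(x,r)|\approx\min\{r,1\}^n .
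\end{equation}
For $\beta>0$ and $\xi\in\R^n$ we write $\xi\pw\beta=|\xi|^{\beta-1}\xi$. We recall the standard estimate, with constants depending on $\beta$,
\begin{equation}\label{eq.power}
|\xi\pw\beta-\eta\pw\beta|\approx(|\xi|+|\eta|)^{\beta-1}|\xi-\eta| ,
\end{equation}
and we put $V(\xi)=\xi\pw{q/2}$ and $\ba(\xi)=\xi\pw{q-1}$.

For a vector field $F\in L^q(\Omega)^n$ and $t>0$, let $\rho(x)=(t|F(x)|^{q-2})^{1/2}$ and
\[
\Lambda(F,t):=\int_{\{F\ne0\}}|F(x)|^{q-2}\fint_{\Omega(x,\rho(x))}\min\{|F(x)-F(y)|,|F(x)|\}^2\ud y\ud x .
\]
Clearly $\Lambda(F,t)\le\|F\|_{L^q}^q$. The radius $\rho$ is the one from DiBenedetto's intrinsic scaling \cite{DiB}. We compare $\Lambda$ with the following nonlinear $K$-function:
\[
\cK(F,t):=\inf\bigl\{\|V(F)-V(G)\|_{L^2}^2+t\|\nabla\ba(G)\|_{L^2}^2 : G\in L^q(\Omega)^n,\ \ba(G)\in H^1(\Omega)^n\bigr\}.
\]
The fields $G$ need not be gradients, and they satisfy no boundary condition.

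\begin{theorem}\label{thm.mod}
For all $F\in L^q(\Omega)^n$ and $t>0$ one has $\cK(F,t)\approx\Lambda(F,t)$.
\end{theorem}

\begin{proof}
Put
\[
m(x,y)=|F(x)|^{\frac{q-2}2}\min\{|F(x)-F(y)|,|F(x)|\},\qquad
\mu(x)^2=\fint_{\Omega(x,\rho(x))}m(x,y)^2\ud y .
\]
These quantities, and their products with powers of $|F(x)|$, are taken to be $0$ if $F(x)=0$. Then $\Lambda(F,t)=\|\mu\|_{L^2}^2$ and $0\le\mu\le|F|^{q/2}$. For $j\in\Z$ let
\[
U_j=\{2^{j-1}<|F|<2^{j+1}\},\qquad r_j=2^{-|q-2|}\sqrt t\,2^{j(q-2)/2}.
\]
We say that $j$ is \emph{near} $x$ if $2^{j-2}\le|F(x)|\le2^{j+2}$, and \emph{far from} $x$ otherwise. At most five indices are near a given point, and
\begin{align}
r_j\le\rho(x)\le4^{|q-2|}r_j&\qquad\text{if $j$ is near $x$,}\label{eq.near}\\
m(x,y)^2\approx2^{jq}&\qquad\text{if $x\in U_j$ and $j$ is far from $y$.}\label{eq.far}
\end{align}
Indeed, in the second case $|F(x)-F(y)|\ge|F(x)|/2$.

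\smallskip
\emph{Step 1: $\Lambda\lesssim\cK$.} Let $G$ be admissible. By Haj{\l}asz' pointwise inequality \cite{Ha} there is $g\ge0$ with $\|g\|_{L^2}\lesssim\|\nabla\ba(G)\|_{L^2}$ such that
\[
|\ba(G(x))-\ba(G(y))|\le|x-y|\,(g(x)+g(y))
\]
for $x,y$ outside a null set. Let $k=|V(F)-V(G)|+\sqrt t\,g$. We claim that for such points
\begin{equation}\label{eq.claim}
m(x,y)\lesssim k(x)+k(y)\qquad\text{if }F(x)\neq0\text{ and }|x-y|<\rho(x).
\end{equation}
Let $\lambda=|F(x)|$ and $\kappa=\lambda^{-q/2}(k(x)+k(y))$. Denote by $\xi_0,\dots,\xi_3$ the vectors $F(x)$, $G(x)$, $G(y)$, $F(y)$, divided by $\lambda$. Then $|\xi_0|=1$ and
\[
|V(\xi_0)-V(\xi_1)|\le\kappa,\qquad|\ba(\xi_1)-\ba(\xi_2)|\le\kappa,\qquad|V(\xi_2)-V(\xi_3)|\le\kappa .
\]
The maps $V$, $\ba$ and their inverses fix the unit sphere and are Lipschitz continuous near it. If $\kappa$ is below a constant depending only on $q$, we therefore obtain $|\xi_i-\xi_0|\lesssim\kappa$ successively for $i=1,2,3$. Hence $\min\{|\xi_0-\xi_3|,1\}\lesssim\kappa$ for every value of $\kappa$, and this is \eqref{eq.claim}.

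By \eqref{eq.claim}, the pairs $(x,y)$ with $k(x)\ge k(y)$ contribute $\lesssim\|k\|_{L^2}^2$ to $\Lambda(F,t)$. For the other pairs $m(x,y)\lesssim k(y)$, and we integrate first in $x$. By \eqref{eq.vol} and \eqref{eq.near},
\[
\int_{U_j}\frac{\chi_{\{|x-y|<\rho(x)\}}}{|\Omega(x,\rho(x))|}\ud x\lesssim1 .
\]
So $U_j$ contributes $\lesssim k(y)^2$ if $j$ is near $y$. If $j$ is far from $y$, then by \eqref{eq.far} it contributes $\lesssim2^{jq}$, and it contributes only if $2^{jq}\lesssim k(y)^2$. The sum over $j$ is thus $\lesssim k(y)^2$. It follows that $\Lambda(F,t)\lesssim\|k\|^2_{L^2}$, as required.

\smallskip
\emph{Step 2: smoothing each level on its own scale.} Choose $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_j\psi(2^{-j}r)=1$ for $r>0$, and put $\ba_j(\xi)=\psi(2^{-j}|\xi|)\ba(\xi)$. Then
\[
|\ba_j(\xi)-\ba_j(\eta)|\lesssim2^{j(q-2)}\min\{|\xi-\eta|,2^j\}.
\]
Choose $0\le\varphi\in C_c^\infty(B(0,1))$ with $\varphi=1$ on $B(0,\frac12)$, and define
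\[
\sigma_j(x)=\int_\Omega p_j(x,y)\,\ba_j(F(y))\ud y,\qquad
p_j(x,y)=\frac{\varphi((x-y)/r_j)}{\int_\Omega\varphi((x-z)/r_j)\ud z}.
\]
We have $\int_\Omega p_j(x,y)\ud y=1$ and, by \eqref{eq.vol}, $p_j+r_j|\nabla_xp_j|\lesssim|\Omega(x,r_j)|^{-1}$. Hence $|\sigma_j|\lesssim2^{j(q-1)}$ and
\[
b_j(x):=|\sigma_j(x)-\ba_j(F(x))|+r_j|\nabla\sigma_j(x)|\lesssim\fint_{\Omega(x,r_j)}|\ba_j(F(y))-\ba_j(F(x))|\ud y .
\]
Let $\delta_j(x)=|U_j\cap\Omega(x,r_j)|/|\Omega(x,r_j)|$ if $j$ is far from $x$, and $\delta_j(x)=0$ otherwise. Using \eqref{eq.near} in the first case and $\ba_j(F(x))=0$ in the second, we get
\begin{equation}\label{eq.bj}
b_j(x)\lesssim\begin{cases}2^{j(q-2)/2}\mu(x)&\text{if $j$ is near $x$,}\\ 2^{j(q-1)}\delta_j(x)&\text{if $j$ is far from $x$.}\end{cases}
\end{equation}
Let $\nu=\sum_j2^{jq}\delta_j$. Fubini's theorem, \eqref{eq.vol}, and \eqref{eq.near}, \eqref{eq.far} with $x$ and $y$ interchanged give
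\[
\int_\Omega\nu\ud x\lesssim\sum_j\int_{U_j}\fint_{\Omega(y,\rho(y))}m(y,x)^2\ud x\ud y\le2\Lambda(F,t).
\]
Thus $h:=\mu+\sqrt\nu$ satisfies $\|h\|_{L^2}^2\lesssim\Lambda(F,t)$. Since $0\le\delta_j\le1$, splitting the sum at $2^j=\nu^{1/q}$ shows that $\sum_j2^{j\beta}\delta_j\lesssim\nu^{\beta/q}$ for $0<\beta<q$. With $\beta=q-1$ and $\beta=q/2$ we deduce from \eqref{eq.bj} that
\begin{equation}\label{eq.sums}
R:=\sum_jb_j\lesssim|F|^{\frac{q-2}2}\mu+h^{2/q'},\qquad\sqrt t\sum_j|\nabla\sigma_j|\lesssim h .
\end{equation}

\smallskip
\emph{Step 3: $\cK\lesssim\Lambda$.} We add up the $\sigma_j$, but suppress the low levels wherever a high level is present. Let $\Sigma=\sum_j|\sigma_j|$. Since $\sum_j|\ba_j(F)|=|F|^{q-1}$,
\begin{equation}\label{eq.Sigma}
\bigl|\Sigma-|F|^{q-1}\bigr|\le R\lesssim|F|^{q-1}+h^{2/q'} .
\end{equation}
So $\Sigma\in L^{q'}(\Omega)$. By \eqref{eq.sums} its series converges in $W^{1,1}(\Omega)$, and $|\nabla\Sigma|\le\sum_j|\nabla\sigma_j|$. Choose a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,2^q]$ and $\zeta=0$ on $[2^{q+1},\infty)$, and put
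\[
\zeta_j=\zeta(2^{-j(q-1)}\Sigma),\qquad\sigma=\sum_j\zeta_j\sigma_j,\qquad G=\ba^{-1}(\sigma).
\]
As $|\sigma|\le\Sigma$, we have $G\in L^q(\Omega)^n$. At each point $\zeta'(2^{-j(q-1)}\Sigma)\ne0$ only for a bounded number of indices, and $|\sigma_j|\lesssim2^{j(q-1)}$. Therefore
\[
\sqrt t\sum_j|\nabla(\zeta_j\sigma_j)|\lesssim\sqrt t\Bigl(\sum_j|\nabla\sigma_j|+|\nabla\Sigma|\Bigr)\lesssim h .
\]
Hence $\sigma\in W^{1,1}(\Omega)^n$ and $\sqrt t\,|\nabla\sigma|\lesssim h$. Since $\Omega$ is a Lipschitz domain, $\sigma\in H^1(\Omega)^n$. It remains to prove that $|V(F)-V(G)|\lesssim h$ almost everywhere.

By \eqref{eq.sums} there is a constant $\varepsilon\in(0,1)$ such that $R\le\frac12|F|^{q-1}$ wherever $h<\varepsilon|F|^{q/2}$. At a point where $h\ge\varepsilon|F|^{q/2}$, the estimate \eqref{eq.Sigma} gives $|V(F)|+|V(G)|\le|F|^{q/2}+\Sigma^{q'/2}\lesssim h$.

At a point where $h<\varepsilon|F|^{q/2}$, we have $\frac12|F|^{q-1}\le\Sigma\le\frac32|F|^{q-1}$. Consequently $\zeta_j=1$ if $\ba_j(F)\ne0$, and $|F|\lesssim2^j$ if $\zeta_j\ne0$. The first fact yields $\sigma-\ba(F)=\sum_j\zeta_j(\sigma_j-\ba_j(F))$. The second one and \eqref{eq.bj} then yield
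\[
|\sigma-\ba(F)|\lesssim|F|^{\frac{q-2}2}\mu+\frac{\nu}{|F|}\le|F|^{\frac{q-2}2}h .
\]
Since $|\sigma|+|\ba(F)|\approx|F|^{q-1}$, the estimate \eqref{eq.power} with $\beta=q'/2$ finally gives
\[
|V(F)-V(G)|=\bigl|\ba(F)\pw{q'/2}-\sigma\pw{q'/2}\bigr|\approx|F|^{\frac{2-q}2}|\sigma-\ba(F)|\lesssim h .\qedhere
\]
\end{proof}

\section{Interpolation associated with the $q$-Laplace operator}

Assume now that the bounded domain $\Omega$ is convex or of class $C^2$. Let $\cV=L^2(\Omega)\cap W_0^{1,q}(\Omega)$; the test functions are dense in this space. On $H=L^2(\Omega)$ consider
\[
\cE(u)=\frac1q\int_\Omega|\nabla u|^q\ud x\quad\text{if }u\in\cV,\qquad\cE(u)=\infty\quad\text{otherwise.}
\]
The subgradient $A=-\Delta_q$ is densely defined. It is given by $Av=-\Div\ba(\nabla v)$, for those $v\in\cV$ for which this distribution lies in $L^2(\Omega)$. We use the standard equivalence (see, for example, \cite{DE})
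\begin{equation}\label{eq.breg}
\cB(\xi,\eta):=\tfrac1q|\xi|^q-\tfrac1q|\eta|^q-\ba(\eta)\cdot(\xi-\eta)\approx|V(\xi)-V(\eta)|^2 .
\end{equation}

Cianchi \& Maz'ya \cite[Section 2]{CM} proved that on such domains, and for every $q\in(1,\infty)$, the weak solution $v\in W_0^{1,q}(\Omega)$ of $-\Delta_qv=f$ with $f\in L^\infty(\Omega)$ satisfies $\|\ba(\nabla v)\|_{H^1}\lesssim\|f\|_{L^2}$. It follows that
\begin{equation}\label{eq.cm}
\|\ba(\nabla v)\|_{H^1}\lesssim\|Av\|_{L^2}\qquad\text{for all }v\in\dom A .
\end{equation}
Indeed, let $g_k\in L^\infty(\Omega)$ converge to $v+Av$ in $L^2(\Omega)$, and let $v_k=J_1g_k$. Truncation in the minimum problem for $v_k$ shows that $v_k$ is bounded, and so is $Av_k=g_k-v_k$. Moreover $v_k\to v$ and $Av_k\to Av$ in $L^2(\Omega)$. By \eqref{eq.breg}, $\|V(\nabla v_k)-V(\nabla v)\|_{L^2}^2\approx\langle Av_k-Av,v_k-v\rangle\to0$, and \eqref{eq.cm} follows by weak compactness.

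\begin{theorem}\label{thm.q}
Let $q\in(1,\infty)$ and $t>0$.
\begin{enumerate}
\item[(a)] For every $u\in\cV$,
\[
\int_0^t\frac{K(u,s)^2}{s^2}\ud s\approx\cE(u)-\cE(S(t)u)\approx\cE(u)-\cE_t(u)\approx\Lambda(\nabla u,t).
\]
\item[(b)] For every $u\in L^2(\Omega)$,
\[
K(u,t)\approx\inf_{v\in\cV}\Bigl(\|u-v\|_{L^2}+\sqrt{t\,\Lambda(\nabla v,t)}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq.diss} and Theorem \ref{thm.mod} it suffices to show that $\cE(u)-\cE_t(u)\approx\cK(\nabla u,t)$. We use a duality identity of Prager--Synge type. Let $v=J_tu$, let $G$ be admissible in the definition of $\cK$, and put $f=-\Div\ba(G)$. Since $\ba(G)\in L^{q'}(\Omega)^n$, $f\in L^2(\Omega)$ and $u-v\in\cV$, integration by parts gives
\[
\cE(u)-\cE(v)=\int_\Omega\cB(\nabla u,G)\ud x-\int_\Omega\cB(\nabla v,G)\ud x+\langle f,u-v\rangle .
\]
We subtract $\|u-v\|_{L^2}^2/(2t)$ and complete the square:
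\begin{align*}
\cE(u)-\cE_t(u)&=\int_\Omega\cB(\nabla u,G)\ud x+\frac t2\|f\|_{L^2}^2\\
&\quad-\int_\Omega\cB(\nabla v,G)\ud x-\frac1{2t}\|u-v-tf\|_{L^2}^2 .
\end{align*}
The second line is nonpositive, so that $\cE(u)-\cE_t(u)\lesssim\cK(\nabla u,t)$ by \eqref{eq.breg}. By \eqref{eq.cm} the field $G=\nabla v$ is admissible. For this field $f=Av=(u-v)/t$, and the second line vanishes. Now \eqref{eq.breg} and \eqref{eq.cm} give the reverse inequality.

(b) For $v\in\cV$ we have $K(u,t)\le\|u-v\|_{L^2}+K(v,t)$. Since $K(v,s)/s$ is decreasing, (a) gives $K(v,t)^2\lesssim t\Lambda(\nabla v,t)$. Conversely, if $v\in\dom A$, then $K(v,s)\le s\|Av\|_{L^2}$, and (a) gives $t\Lambda(\nabla v,t)\lesssim t^2\|Av\|_{L^2}^2$. It remains to take the infima.
\end{proof}

Part (b) describes the interpolation set for an arbitrary space $\E$. Part (a) and \eqref{eq.upper} describe it explicitly whenever $\|D_{1/2}\|<\sqrt2$ on $\E$. We state the outcome for the spaces $\E_{\theta,p}$. For these spaces the interpolation set does not depend on $\tau\in(0,\infty]$, because $K(u,t)\le\|u\|_{L^2}$. For $0<s<1$ we write
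\[
[W]_{H^s(\Omega)}^2=\int_\Omega\int_\Omega\frac{|W(x)-W(y)|^2}{|x-y|^{n+2s}}\ud y\ud x .
\]

\begin{corollary}\label{cor.q}
Let $q\in(1,\infty)$, $\theta\in(\frac12,1)$, $p\in[1,\infty]$ and $\tau\in(0,\infty]$. Then $\dom\cN^\tau_{\E_{\theta,p}}\subseteq\cV$. For $u\in\cV$, with constants depending also on $\theta$,
\begin{align}
\cN^\tau_{\E_{\theta,p}}(u)&\approx\bigl\|t^{\frac12-\theta}\Lambda(\nabla u,t)^{\frac12}\bigr\|_{L^p(0,\tau;\,\mathrm dt/t)},\label{eq.allp}\\
\cN^\infty_{\E_{\theta,2}}(u)&\approx\bigl[\,|\nabla u|^{\theta(q-2)}\nabla u\,\bigr]_{H^{2\theta-1}(\Omega)}.\label{eq.p2}
\end{align}
In particular,
\[
\dom\cN^\tau_{\E_{\theta,2}}=\bigl\{u\in\cV:|\nabla u|^{\theta(q-2)}\nabla u\in H^{2\theta-1}(\Omega)^n\bigr\}.
\]
\end{corollary}

\begin{proof}
The inclusion and \eqref{eq.allp} follow from \eqref{eq.upper} and Theorem \ref{thm.q} (a). For \eqref{eq.p2}, let $F=\nabla u$, $s=2\theta-1$ and $\beta=1+\theta(q-2)>0$. For $x\neq y$ in $\Omega$ with $F(x)\ne0$, the substitution $\rho=(t|F(x)|^{q-2})^{1/2}$ and \eqref{eq.vol} give
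\[
\int_0^\infty t^{-s}\,\frac{\chi_{\{|x-y|<\rho\}}}{|\Omega(x,\rho)|}\,\frac{\mathrm dt}t
=2|F(x)|^{s(q-2)}\int_{|x-y|}^\infty\frac{\rho^{-2s-1}}{|\Omega(x,\rho)|}\ud\rho\approx\frac{|F(x)|^{s(q-2)}}{|x-y|^{n+2s}} .
\]
Put $d(\xi,\eta)=|\xi|^{\beta-1}\min\{|\xi-\eta|,|\xi|\}$ and $d(0,\eta)=0$. Since $(1+s)(q-2)=2(\beta-1)$, Fubini's theorem yields
\[
\int_0^\infty t^{-s}\Lambda(F,t)\frac{\mathrm dt}t\approx\int_\Omega\int_\Omega\frac{d(F(x),F(y))^2}{|x-y|^{n+2s}}\ud y\ud x .
\]
Now $d(\xi,\eta)+d(\eta,\xi)\approx|\xi\pw\beta-\eta\pw\beta|$. If $|\xi|/2\le|\eta|\le|\xi|$, this is \eqref{eq.power}, and if $|\eta|<|\xi|/2$, both sides are comparable to $|\xi|^\beta$. By symmetry, the double integral is therefore comparable to $[F\pw\beta]^2_{H^s(\Omega)}$, which proves \eqref{eq.p2}. For the last assertion, note that a measurable function on a bounded domain with finite $H^s$-seminorm is square integrable.
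\end{proof}

\paragraph{\bf Application.} Let $u(t)=S(t)u_0$ be the solution of
\[
\partial_tu-\Delta_qu=0\ \text{ in }(0,\infty)\times\Omega,\qquad u=0\ \text{ on }(0,\infty)\times\partial\Omega,\qquad u(0)=u_0\in L^2(\Omega).
\]
Combining \eqref{eq.upper} with Corollary \ref{cor.q}, we obtain the counterpart of \cite[Corollary 6.3]{CSS} above the energy space.

\begin{corollary}
Let $q\in(1,\infty)$, $\theta\in(\frac12,1)$, $p\in[1,\infty)$ and $T\in(0,\infty]$. Then
\[
\|\partial_tu\|_{L^2(\Omega)}=\|\Delta_qu\|_{L^2(\Omega)}\in L^p(0,T;t^{p(1-\theta)-1}\ud t)
\]
if and only if $u_0\in\cV$ and $t^{\frac12-\theta}\Lambda(\nabla u_0,t)^{\frac12}\in L^p(0,T;\mathrm dt/t)$. For $p=2$ this holds if and only if $u_0\in\cV$ and $|\nabla u_0|^{\theta(q-2)}\nabla u_0\in H^{2\theta-1}(\Omega)^n$.
\end{corollary}

\end{document}
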